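\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema}{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathfrak B}
\def\E{\mathcal E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Real Bott manifolds by basis exchange]{Classification of real Bott manifolds by basis exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R91; Secondary 53C25, 14M25}
\keywords{real Bott manifold, Bott equivalence, cohomological rigidity, flat riemannian manifold.}

\begin{abstract}
Masuda classified real Bott manifolds up to affine diffeomorphism by three
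operations on $(0,1)$ matrices, and showed that every graded isomorphism
between their mod $2$ cohomology rings comes from an affine diffeomorphism.
We give a short self-contained proof. Any two triangular bases of the first
cohomology of one manifold are connected by exchanging one vector at a time,
and each step is a change of coordinates on the covering torus. We also
deduce the uniqueness of the decomposition into indecomposable factors.
\end{abstract}

\maketitle

\section{Introduction}

Start from a point $M_0$, and for $j=1,\dots,n$ let $M_j$ be the
projectivization of $\underline\R\oplus L_{j-1}$, where $L_{j-1}$ is a real
line bundle over $M_{j-1}$. The sequence
\[
M_n\longrightarrow M_{n-1}\longrightarrow\cdots\longrightarrow M_0
\]
is a \emph{real Bott tower}, the real counterpart of the towers of
\cite{gr-ka94}, and $M_n$ is a \emph{real Bott manifold}. The classes
$w_1(L_{j-1})$ form the columns of a matrix $A$ in the set $\T(n)$ of
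strictly upper triangular $n\times n$ matrices over $\Z/2$. This matrix
determines the tower, and one writes $M_n=M(A)$. The manifold $M(A)$ carries
a natural flat metric.

Masuda \cite{masu08} found three operations on such matrices, recalled in
Section~\ref{sect:matrix}, and called the equivalence relation they generate
\emph{Bott equivalence}. The purpose of this paper is to give a simpler proof
of his main theorem.

\begin{theo}[\cite{masu08}] \label{main}
For $A,B\in\T(n)$, each of the following conditions implies the other two:
\begin{enumerate}
\item[(1)] $A$ is Bott equivalent to $B$.
\item[(2)] There is an affine diffeomorphism between $M(A)$ and $M(B)$.
\item[(3)] There is a graded ring isomorphism between $H^*(M(A);\Z/2)$ and
$H^*(M(B);\Z/2)$.
\end{enumerate}
Furthermore, every graded ring isomorphism
$H^*(M(A);\Z/2)\to H^*(M(B);\Z/2)$ equals $f^*$ for some affine
diffeomorphism $f\colon M(B)\to M(A)$.
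\end{theo}

It contains the earlier rigidity theorem of Kamishima and Masuda, which was
proved with group extensions and Bieberbach's theorem.

\begin{coro}[\cite{ka-ma09}] \label{maincoro}
The graded ring $H^*(M;\Z/2)$ determines a real Bott manifold $M$ up to
diffeomorphism among real Bott manifolds.
\end{coro}

The proof of Theorem~\ref{main} in \cite{masu08} builds a map for each
operation and checks its equivariance generator by generator and coordinate
by coordinate. It then determines the ``eigen-elements'' and
``eigen-spaces'' of the cohomology ring, matches the reduced eigen-spaces of
two isomorphic rings, and realizes the resulting invertible matrices by
lifting them to $\Z$. Choi, Masuda and Oum \cite{ch-ma-ou17} follow the same
plan, with the third operation replaced by the elementary ``slides'' of
\cite{ch-ou10}.

We keep one ring and one group action fixed and vary only a basis of $H^1$.
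An exchange argument of Steinitz type turns any triangular basis into any
other, using only a comparison of leading terms. The eigen-spaces need not be
determined or matched, and no invertible matrix has to be lifted or factored.
The equivariance checks reduce to the fact that products of equivariant
circle-valued functions are equivariant. The exchange also keeps every
intermediate matrix upper triangular.

Several ingredients come from earlier work. The changes of coordinates in
Section~\ref{sect:affine} are the maps of \cite{masu08} and
\cite{ch-ma-ou17}. The comparison of leading terms (Lemma~\ref{lead}) is
essentially the first half of \cite[Lemma 5.2]{masu08}. Choi, Hwang and Jang
\cite{ch-hw-ja25} treat complex Bott manifolds by matching two filtrations
stage by stage, lowering heights by switching and twisting, and our induction
is a much easier relative of theirs. We prove everything we need, apart from
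standard facts on cohomology such as the projective bundle formula.

Call a real Bott manifold \emph{indecomposable} if it is not diffeomorphic to
a product of two real Bott manifolds of positive dimension. The freedom to
change bases also gives a short proof of the second theorem of \cite{masu08},
for which \cite{ch-ma-ou17} has a graph-theoretic proof.

\begin{theo}[\cite{masu08}] \label{main1}
If two products of indecomposable real Bott manifolds of positive dimension
are diffeomorphic, then their factors agree up to order and diffeomorphism.
\end{theo}

Section~\ref{sect:rbott} recalls $M(A)$ and its cohomology ring.
Section~\ref{sect:matrix} reads the matrix operations as changes of basis,
and Section~\ref{sect:affine} lifts changes of basis to the torus. The
exchange argument in Section~\ref{sect:cohom} completes the proof of
Theorem~\ref{main}. We deduce Theorem~\ref{main1} in
Section~\ref{sect:decom}. All cohomology has coefficients in $\Z/2$.

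\section{The covering torus and the cohomology ring} \label{sect:rbott}

In this section we recall the standard description of $M(A)$ as a quotient of
$T^n=(S^1)^n\subset\C^n$, see \cite{ka-ma09}. We write $A^i_j$, $A^i$ and
$A_j$ for the entries, rows and columns of $A\in\T(n)$.

Let $G=(\Z/2)^n$, let $x_1,\dots,x_n\in\Hom(G,\Z/2)$ be its coordinates, and
put $\alpha_j=\sum_iA^i_jx_i$. Since negation and conjugation are commuting
involutions of $S^1$, an action of $G$ on $T^n$ is defined in the coordinates
$z_1,\dots,z_n$ by
\begin{equation} \label{action}
z_j(gt)=(-1)^{x_j(g)}\,z_j(t)^{(-1)^{\alpha_j(g)}}
\qquad(g\in G,\ t\in T^n).
\end{equation}
The action is free, because $g\ne0$ negates $z_j$ for the least $j$ with
$x_j(g)=1$. It is isometric, and $M(A)$ is the flat manifold $T^n/G$.

For $x\in\Hom(G,\Z/2)$ let $L(x)=(T^n\times\R)/G$, where $g$ acts on $\R$ by
$(-1)^{x(g)}$. The map $x\mapsto w_1(L(x))\in H^1(M(A))$ is additive, and we
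denote the image of $x$ by $x$ again.

\begin{lemm} \label{ring}
The square-free monomials in $x_1,\dots,x_n$ form a basis of $H^*(M(A))$, and
$x_j^2=\alpha_jx_j$ for all $j$. In particular $H^1(M(A))=\Hom(G,\Z/2)$.
\end{lemm}

\begin{proof}
Let $G_j\subset G$ be the product of the first $j$ factors, and put
$M_j=T^j/G_j$. Taking real and imaginary parts of $z_j$ identifies
$T^j/G_{j-1}$ with the unit circle bundle of $\underline\R\oplus L(\alpha_j)$
over $M_{j-1}$, and the $j$-th generator of $G$ acts on it antipodally. Hence
$M_j=P(\underline\R\oplus L(\alpha_j))$, with tautological line bundle
$L(x_j)$. This recovers the tower of the Introduction.

The projective bundle formula \cite[Chapter 17]{huse94} states that, for a
real plane bundle $\xi$ over a manifold $X$, the $H^*(X)$-module
$H^*(P(\xi))$ is free on $1$ and the tautological class $x$, and that
$x^2=w_1(\xi)x+w_2(\xi)$. The lemma follows by applying it $n$ times.
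\end{proof}

\section{Matrix operations and Bott bases} \label{sect:matrix}

In this section we interpret the three operations of \cite{masu08} as changes
of basis. They are the following.

\medskip\noindent
{\bf (Op1)} Conjugate $A$ by a permutation matrix.

\smallskip\noindent
{\bf (Op2)} For a fixed $k$, replace every column $A_j$ by $A_j+A^k_jA_k$.

\smallskip\noindent
{\bf (Op3)} Let $I$ be the set of indices of all columns equal to a given
column, and let $C=(C^i_k)_{i,k\in I}$ be invertible over $\Z/2$. Replace
each row $A^i$ with $i\in I$ by $\sum_{k\in I}C^i_kA^k$.

\medskip\noindent
Two matrices in $\T(n)$ are \emph{Bott equivalent} if a sequence of these
operations, staying in $\T(n)$, leads from one to the other.

Fix a real Bott manifold $M=T^n/G$ and put $V=H^1(M)$. Squaring is additive,
so for each $\alpha\in V$ the set
\[
\E(\alpha)=\{u\in V\mid u^2=\alpha u\}
\]
is a subspace containing $\alpha$.

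\begin{defi}
An ordered basis $x=(x_1,\dots,x_n)$ of $V$ is a \emph{Bott basis} if for each
$j$ we have $x_j^2=\alpha_jx_j$ with some
$\alpha_j\in V_{j-1}:=\Span(x_1,\dots,x_{j-1})$. Its \emph{matrix} is the
$A\in\T(n)$ with $\alpha_j=\sum_iA^i_jx_i$.
\end{defi}

The basis in Lemma~\ref{ring} is a Bott basis, which we call \emph{standard}.
For any Bott basis the products $x_ix_j$ $(i<j)$ span $H^2(M)$, which has
dimension $\binom n2$. So they form a basis of $H^2(M)$, and in particular
the $\alpha_j$ are uniquely determined. For a Bott basis named $y$ we write
$\beta_j$ in place of $\alpha_j$.

We use three \emph{moves} on Bott bases.

\medskip\noindent
{\bf (M1)} Reorder the basis so that each $\alpha_j$ is still in the span of
the vectors preceding $x_j$.

\smallskip\noindent
{\bf (M2)} Replace $x_k$ by $x_k+\alpha_k$.

\smallskip\noindent
{\bf (M3)} Replace $x_m$ by $x_m+x_i$, where $i<m$ and $\alpha_i=\alpha_m$.

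\medskip\noindent
Each move yields a Bott basis. Indeed, (M2) and (M3) change none of the
spaces $V_j$ and keep each $x_j$ in $\E(\alpha_j)$, so they change none of
the classes $\alpha_j$ either.

\begin{lemm} \label{dict}
Let $x$ be a Bott basis with matrix $A$. A move on $x$ changes $A$ by one of
the operations. Conversely, if $B\in\T(n)$ is obtained from $A$ by an
operation, then $V$ has a Bott basis with matrix $B$.
\end{lemm}

\begin{proof}
Reordering $x$ conjugates $A$ by a permutation matrix, so (M1) corresponds to
(Op1). Next, if $P$ is invertible and the basis $x'$ is defined by
$x_j=\sum_iP^i_jx'_i$, then $\alpha_j=\sum_i(PA)^i_jx'_i$. The other two
operations have the form $A\mapsto PA$.

For (Op2), $P$ is the identity matrix with $A_k$ added to its $k$-th column,
and $x'$ is the result of (M2). For (Op3), $P$ is $C$ on $I$ and the identity
elsewhere, so $x'$ arises by a linear substitution among the $x_i$ with
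$i\in I$. These share the same $\alpha_i$, and (M3) is one such substitution.
In both cases $x'_j\in\E(\alpha_j)$ for all $j$. Hence $x'$ is a Bott basis
with matrix $PA$ whenever $PA\in\T(n)$.
\end{proof}

\section{Affine diffeomorphisms} \label{sect:affine}

In this section we realize the moves by changes of coordinates on the torus.

\begin{prop} \label{lift}
Suppose that a Bott basis $y$ with matrix $B$ is obtained by moves from the
standard basis of $H^1(M(A))$. Then some affine diffeomorphism
$f\colon M(A)\to M(B)$ pulls the standard basis of $H^1(M(B))$ back to $y$.
\end{prop}

\begin{proof}
Let $G$ act on $T^n$ by \eqref{action}. For $u,\alpha\in V=\Hom(G,\Z/2)$, say
that a function $\zeta\colon T^n\to S^1$ has \emph{type} $(u,\alpha)$ if
\[
\zeta(gt)=(-1)^{u(g)}\,\zeta(t)^{(-1)^{\alpha(g)}}
\qquad(g\in G,\ t\in T^n).
\]
The product of functions of types $(u,\alpha)$ and $(v,\alpha)$ has type
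$(u+v,\alpha)$. The constant $\sqrt{-1}$ has type $(\alpha,\alpha)$ for every
$\alpha$, because its inverse is its negative.

Call an affine automorphism $(\zeta_1,\dots,\zeta_n)$ of $T^n$ \emph{adapted}
to a Bott basis $x$ if each $\zeta_j$ has type $(x_j,\alpha_j)$. The identity
is adapted to the standard basis. An adapted automorphism stays adapted if we
accompany the moves (M1), (M2) and (M3) respectively by
\[
\text{reordering the $\zeta_j$},\qquad
\zeta_k\mapsto\sqrt{-1}\,\zeta_k,\qquad
\zeta_m\mapsto\zeta_m\zeta_i.
\]
Hence some affine automorphism $\tilde f$ is adapted to $y$.

Let $\phi=(y_1,\dots,y_n)\colon G\to G$, which is an automorphism. Since
$\beta_j=\sum_iB^i_jy_i$, being adapted to $y$ means exactly that
$\tilde f(gt)=\phi(g)\tilde f(t)$, where the action on the right is
\eqref{action} for the matrix $B$. So $\tilde f$ descends to an affine
diffeomorphism $f\colon M(A)\to M(B)$, and $f^*L(u)\cong L(u\circ\phi)$ for
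all $u\in\Hom(G,\Z/2)$. When $u$ is the $j$-th coordinate,
$u\circ\phi=y_j$.
\end{proof}

\section{Cohomology isomorphisms} \label{sect:cohom}

In this section we prove the following proposition and deduce
Theorem~\ref{main}.

\begin{prop} \label{exchange}
Any Bott basis $x$ of $V$ can be turned into any other Bott basis $y$ by a
sequence of moves.
\end{prop}

The \emph{height} $\hgt(u)$ of $u\in V$ with respect to $x$ is the least $m$
with $u\in V_m$.

\begin{lemm} \label{lead}
If $u\in\E(\beta)$ and $u\ne0,\beta$, then $\beta=\alpha_{\hgt(u)}$.
\end{lemm}

\begin{proof}
Put $v=u+\beta$, so that $u,v\ne0$ and $uv=0$. Let $m$ be the larger of the
heights of $u$ and $v$, and write $u=ax_m+u'$ and $v=bx_m+v'$ with
$u',v'\in V_{m-1}$. Then
\[
0=uv=x_m(ab\,\alpha_m+av'+bu')+u'v'.
\]
As $u'v'$ is a combination of the $x_ix_j$ with $i<j<m$, the expression in
parentheses vanishes. For $(a,b)=(1,0)$ this would give $v=0$, and for
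$(a,b)=(0,1)$ it would give $u=0$. So $a=b=1$, whence $m=\hgt(u)$ and
$\alpha_m=u'+v'=\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exchange}]
Suppose that $x_j=y_j$ for all $j<k$. It suffices to arrange $x_k=y_k$ as
well. Put $\beta=\beta_k$ and $m=\hgt(y_k)$. Since $\beta\in V_{k-1}$ and
$y_k\notin V_{k-1}$, we have $m\ge k$, and Lemma~\ref{lead} gives
$\alpha_m=\beta$. Therefore
\[
w:=x_m+y_k\in\E(\beta)\cap V_{m-1}.
\]
If $w\ne0,\beta$, then Lemma~\ref{lead} gives $\alpha_i=\beta=\alpha_m$ for
$i=\hgt(w)<m$, and the move (M3) that adds $x_i$ to $x_m$ lowers the height
of $w$. Repeating this, we reach $w=0$ or $w=\beta$. In the latter case we
apply (M2) to $x_m$. Now $x_m=y_k$, and $x_1,\dots,x_{k-1}$ are unchanged.

Finally, bring $x_m$ forward to the $k$-th place. This is a move (M1),
because $\alpha_m\in V_{k-1}$ and every other vector keeps all of its
predecessors.
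\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{exchange}, Lemma~\ref{dict} and Proposition~\ref{lift}
together give the following statement.

\smallskip
\begin{itemize}
\item[$(*)$] If $y$ is any Bott basis of $H^1(M(A))$ and $B$ is its matrix,
then $A$ and $B$ are Bott equivalent, and some affine diffeomorphism
$M(A)\to M(B)$ pulls the standard basis back to $y$.
\end{itemize}

\smallskip
If (1) holds, then $H^1(M(A))$ has a Bott basis with matrix $B$ by repeated
use of Lemma~\ref{dict}, so $(*)$ gives (2). Clearly (2) implies (3).

Now let $\varphi\colon H^*(M(A))\to H^*(M(B))$ be a graded ring isomorphism.
It carries the standard basis to a Bott basis of $H^1(M(B))$ with matrix $A$.
By $(*)$ with $A$ and $B$ interchanged, (1) holds, and there is an affine
diffeomorphism $f\colon M(B)\to M(A)$ such that $f^*$ agrees with $\varphi$
on the standard basis. This basis generates the ring, so $f^*=\varphi$.
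\end{proof}

\begin{rema}
Both (Op1) and (Op3) can destroy triangularity. One may allow the
intermediate matrices to be arbitrary permutation conjugates of elements of
$\T(n)$, as in \cite{ch-ou10,ch-ma-ou17}. The equivalence relation on $\T(n)$
is then the same. Indeed, the substitutions in the proof of Lemma~\ref{dict}
need only that the diagonal of $A$ is zero. So such a sequence from
$A\in\T(n)$ to $B\in\T(n)$ still produces a Bott basis with matrix $B$, and
$(*)$ applies.
\end{rema}

\section{Unique decomposition} \label{sect:decom}

In this section we prove Theorem~\ref{main1}. Here we do use the description
of the spaces $\E(\beta)$ in \cite[Lemma 5.2]{masu08}, which now follows at
once.

\begin{lemm} \label{span}
For any Bott basis $x$, the space $\E(\beta)$ is spanned by $\beta$ and the
$x_i$ with $\alpha_i=\beta$.
\end{lemm}

\begin{proof}
If $u\in\E(\beta)\setminus\{0,\beta\}$ has height $i$, then $\alpha_i=\beta$
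by Lemma~\ref{lead}, and $u+x_i\in\E(\beta)$ has smaller height. Use
induction on the height.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Products of real Bott manifolds correspond to block diagonal matrices. Let
$M=\prod_aM_a\cong\prod_bN_b$ with all factors indecomposable. Then
$V=\bigoplus_aU_a=\bigoplus_bW_b$, where $U_a=H^1(M_a)$ and $W_b=H^1(N_b)$.
By the K\"unneth formula these summands generate the subrings $H^*(M_a)$ and
$H^*(N_b)$ of $H^*(M)$.

Call a subspace of $V$ \emph{split} if it is spanned by vectors in
$\bigcup_aU_a$. This is the same as being stable under the projections to the
$U_a$, so intersections of split subspaces are split. In the standard basis
of $\prod_aM_a$, each $x_j$ lies in the same $U_a$ as $\alpha_j$. Hence
Lemma~\ref{span} shows that $K=\E(0)$ is split, and that $\E(\beta)$ lies in
a single $U_a$ whenever $\beta\ne0$ and $\E(\beta)\ne\{0,\beta\}$.

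Fix $b$ with $\dim W_b\ge2$. We claim that $W_b$ lies in a single $U_a$. Let
$y$ be the standard basis of $W_b$, and put
\[
J=\{j\mid\beta_j\ne0\},\quad Y=\Span(y_j\mid j\in J),\quad
W'=Y+\Span(\beta_j\mid j\in J).
\]
For $j\in J$ the vectors $y_j$ and $\beta_j$ lie in a common $U_a$. So $W'$
is split, and so is $K\cap W'$. By Lemma~\ref{span} for $N_b$, the $y_j$ with
$j\notin J$ span $K\cap W_b$. Thus $W_b=(K\cap W_b)\oplus Y$, and hence
$W'=(K\cap W')\oplus Y$.

Choose a basis of $K\cap W'$ inside $\bigcup_aU_a$, extend it by vectors
$e_1,\dots,e_r$ to a basis of $K\cap W_b$, and append the $y_j$ $(j\in J)$ in
their order. This is a Bott basis of $W_b$. Its members fall into groups: a
basis of each non-zero $W'\cap U_a$, and each $e_s$ by itself. Every
$\beta_j$ $(j\in J)$ is in the span of the group containing $y_j$, so listing
the groups one after another gives a Bott basis with block diagonal matrix.
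By $(*)$, $N_b$ is diffeomorphic to a product with one factor for each group.
There is therefore only one group, and it is not a single $e_s$ because
$\dim W_b\ge2$. This proves the claim.

By symmetry, the $U_a$ containing $W_b$ lies in some $W_{b'}$, so $b'=b$ and
$U_a=W_b$. Thus the two decompositions of $V$ have the same summands of
dimension at least two. Equal summands generate equal subrings, so the
corresponding factors are diffeomorphic by Theorem~\ref{main}. The remaining
factors are circles, and comparing dimensions shows that there are equally
many on each side.
\end{proof}

\end{document}
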